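# Serrin's problem for Hessian operators and higher order soap bubbles: failure of symmetry and of integral stability

Claude

*Autonomous unpublished manuscript*

*Key words and phrases.* Overdetermined problems, Hessian operators, Monge–Ampère equation, higher order mean curvatures, rough domains, instability, Baire category.

*2020 Mathematics Subject Classification.* 35N25, 35J60, 35J96, 53A10, 35B35, 52A20.

**Abstract.** Serrin's symmetry theorem for the Laplacian is now known to hold in Lipschitz domains, with the Neumann condition imposed in a weak sense. We prove that the corresponding statement is false for every $k$-Hessian operator with $2\le k\le n$, including the Monge–Ampère operator, even among strictly convex domains of class $C^1$. In fact, the domains of this class in which the overdetermined problem is solvable are dense among all convex bodies. The same construction shows that, for smooth uniformly convex domains, no $L^p$ deviation of $|\nabla u|$ from a constant with $p<\infty$ controls the distance from a ball, unless some regularity of the boundary is fixed in advance.

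We also obtain a counterpart for the higher order Soap Bubble Theorem. For $3\le k\le n-1$, every convex body is the limit, in volume and perimeter, of smooth domains along which the one-sided $L^p$ deviation of the $k$-th mean curvature tends to zero for all $p<\infty$. Hence $k$-convexity cannot be removed from the known bubbling estimates.

## 1. Introduction

### 1.1. Overdetermined problems for Hessian operators in rough domains

Let $\Omega\subset\mathbb R^n$ be a bounded domain, and let $S_k(D^2u)$ be the $k$-th elementary symmetric function of the eigenvalues of $D^2u$. We consider the $k$-convex solution $u=u_\Omega$ of
$$
S_k(D^2u)=\binom nk\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega, \tag{1.1}
$$
together with the extra condition
$$
\partial_\nu u=R\ \text{ on }\partial\Omega, \tag{1.2}
$$
where $\nu$ is the outer unit normal and $R>0$. If $\Omega$ is of class $C^2$ and $u\in C^2(\overline\Omega)$, then $\Omega$ is a ball. This is due to Serrin [22] and Weinberger [23] for $k=1$, and to Brandolini, Nitsch, Salani and Trombetti [2] for general $k$.

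For $k=1$, much work has gone into removing the smoothness of $\Omega$. Prajapat [20] allowed one corner, answering a question of Berestycki. Figalli and Zhang [10] proved symmetry in a class of sets containing all Lipschitz domains, with (1.2) understood in the weak sense
$$
\int_\Omega\big(\langle\nabla u,\nabla\varphi\rangle+\varphi\,\Delta u\big)\,dx=R\int_{\partial\Omega}\varphi\,d\mathcal H^{n-1}\qquad\text{for all }\varphi\in C^1(\mathbb R^n). \tag{1.3}
$$
Other proofs in the Lipschitz case are in [8, 9], and an anisotropic version is in [11]. See [24] for planar domains below Lipschitz regularity.

Our main result is that the Laplacian is the only Hessian operator with this property.

**Theorem 1.1.** *Let $2\le k\le n$. Let $\Omega_0\subset\mathbb R^n$ be a bounded, smooth, uniformly convex domain, and let $R\ge\max|\nabla u_{\Omega_0}|$. Then there are strictly convex domains $\Omega$ of class $C^1$, arbitrarily close to $\Omega_0$ in the Hausdorff distance, for which the solution $u$ of (1.1) has the following properties:*

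1. *$u\in C^\infty(\Omega)\cap C^{0,1}(\overline\Omega)$ and $|\nabla u|\le R$;*
2. *for $\mathcal H^{n-1}$-a.e. $x\in\partial\Omega$, $u$ is differentiable at $x$ relative to $\overline\Omega$, and $\nabla u(x)=R\,\nu(x)$;*
3. *$\Delta u\in L^1(\Omega)$ and (1.3) holds.*

In particular, if $R$ is left free, every convex body is a limit of domains in which (1.1)–(1.2) is solvable in this sense. To our knowledge, the result is new even for the Monge–Ampère equation in the plane.

### 1.2. Failure of integral stability

Gavitone, Masiello, Paoli and Poggesi [12] estimate the distance of $\Omega$ from a ball in terms of $\||\nabla u|-R\|_{L^\infty(\partial\Omega)}$, with constants depending on the radius $r_i$ of the interior sphere condition. They point to two improvements. One is to use $L^1$ or $L^2$ deviations, as is possible for $k=1$ [17]. The other is to remove $r_i$ for convex domains, as is possible for $k=n$ [3]. The next theorem shows that the two cannot be combined for any $k\ge2$.

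**Theorem 1.2.** *Let $k$, $\Omega_0$ and $R$ be as in Theorem 1.1. There are smooth uniformly convex domains $\Omega_j$, converging to $\Omega_0$ in the Hausdorff distance, whose solutions $u_j\in C^\infty(\overline{\Omega_j})$ satisfy*
$$
|\nabla u_j|<R\ \text{ in }\overline{\Omega_j},\qquad \big\||\nabla u_j|-R\big\|_{L^p(\partial\Omega_j)}\to0\quad\text{for every }p<\infty .
$$

The mechanism is the following. For $k\ge2$, the gradient of the solution blows up on a flat piece of the boundary. Replacing a small cap of $\partial\Omega$ by a much flatter one therefore raises $|\nabla u|$ there, while hardly changing $\Omega$. We show that the new curvature can be tuned so that $|\nabla u|$ stays below $R$ everywhere and rises by a definite amount on a definite portion of the cap. The gain does not depend on the geometry of $\Omega$, so the operation can be repeated.

We conclude by a Baire category argument, a method familiar from convex geometry [16] and from differential inclusions [15]. Our singular barriers are variants of those used for the Monge–Ampère equation by Pogorelov and Caffarelli (see [4]).

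### 1.3. Higher order Soap Bubble-type theorems without $k$-convexity

A smooth bounded domain whose boundary has constant $k$-th mean curvature $H_k$ is a ball [1, 18]. Set
$$
\hat R=\frac{n|\Omega|}{P(\Omega)},\qquad \delta(\Omega)=\int_{\partial\Omega}\big(\hat R^{-k}-H_k\big)^+\,d\mathcal H^{n-1}.
$$
According to [12, Theorem 1.4], a $k$-convex domain with $\hat R\ge1$, bounded diameter and small $\delta$ is close in volume to a union of disjoint balls. The authors suggest that stability results without $k$-convexity may be possible. For $k=1$, mean convexity can indeed be relaxed [19], and it can be dropped for $L^{n-1}$ deviations [14]. For the bubbling estimate with $k\geq3$, the answer is negative.

**Theorem 1.3.** *Let $3\le k\le n-1$, let $\Omega_0\subset\mathbb R^n$ be any bounded convex domain, and let $\Lambda>0$. There are uniformly bounded smooth domains $\Omega_j$ with connected boundary such that*
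$$
|\Omega_j\,\triangle\,\Omega_0|\to0,\qquad P(\Omega_j)\to P(\Omega_0),\qquad \|(\Lambda-H_k)^+\|_{L^p(\partial\Omega_j)}\to0\quad\text{for every }p<\infty .
$$

Taking $\Lambda$ large gives $\delta(\Omega_j)\to0$, although the limit may be, say, a cube. The range of $p$ is sharp, because a connected boundary with $H_k>0$ is $k$-convex [18].

The proof creates points with two large negative principal curvatures and one large positive one. This sign pattern goes back to the example of Chern and Lashof [6] of a closed nonconvex hypersurface in $\mathbb R^4$ with $H_3\ge0$. It requires $k\ge3$, and we do not know whether Theorem 1.3 holds for $k=2$ and $n\geq 4$.

### 1.4. Organization of the paper

Section 2 collects notation and basic facts on (1.1) in convex domains. Section 3 contains the barriers, the flattening construction and the proofs of Theorems 1.1 and 1.2. Theorem 1.3 is proved in Section 4.

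## 2. Notation and preliminaries

We write $|\cdot|$ for Lebesgue measure, $P$ for perimeter and $d_{\partial\Omega}$ for the distance from $\partial\Omega$. We set $N=\binom nk$.

### 2.1. Elementary symmetric functions and mean curvatures

Let $\Gamma_k$ be the cone of symmetric matrices $A$ with $S_1(A),\dots,S_k(A)\ge0$, and let $S_k^{ij}=\partial S_k/\partial a_{ij}$. We denote by $A|_V$ the restriction of the quadratic form $A$ to a subspace $V$. For $v\ne0$,
$$
S_k(A+t\,v\otimes v)=S_k(A)+t\,S_k^{ij}(A)v_iv_j=S_k(A)+t|v|^2S_{k-1}(A|_{v^\perp}). \tag{2.1}
$$
If $A\in\Gamma_2$, then $|A|\le\operatorname{tr}A$, and hence
$$
\operatorname{tr}(A|_{v^\perp})\ge0\quad\text{for every }v\neq0. \tag{2.2}
$$
If $\Omega=\{f<0\}$ and $\nabla f\neq 0$ on $\partial\Omega$, then
$$
\binom{n-1}{k}H_k=|\nabla f|^{-k}\,S_k\big(D^2f|_{\nu^\perp}\big). \tag{2.3}
$$

### 2.2. Convex domains

Let $\mathcal K$ be the space of nonempty bounded open convex sets, with the Hausdorff distance. We use the following standard facts [21].

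- The space $\mathcal K$ is completely metrizable.
- If $\Omega_j\to\Omega$ in $\mathcal K$, the surface measures of $\partial\Omega_j$ converge weakly to that of $\partial\Omega$.
- The strictly convex $C^1$ domains form a $G_\delta$ subset of $\mathcal K$ (see [16] or [21, Section 2.7]).

We call $\Omega\in\mathcal K$ *$\rho$-convex* if every $x\in\partial\Omega$ lies on the boundary of a ball of radius $\rho$ containing $\Omega$. A smooth uniformly convex domain is $\rho$-convex for all large $\rho$. A point $x\in\partial\Omega$ is *$\rho$-spherical* if some ball of radius $\rho$ contains $\Omega$ and coincides with it near $x$.

### 2.3. The Dirichlet problem in convex domains

Set $\Theta=\{A\in\Gamma_k:S_k(A)\ge N\}$. A continuous function is a (viscosity) *subsolution* if every $C^2$ function touching it from above has Hessian in $\Theta$ at the contact point. It is a *supersolution* if no $C^2$ function touching it from below has Hessian in $\operatorname{int}\Theta$ there. Subsolutions are subharmonic. We use three known results.

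- **Comparison** [13]. If a subsolution lies below a supersolution on the boundary of a bounded open set, then it does so inside.
- **Classical solvability** [5]. If $\Omega$ is smooth and uniformly convex, (1.1) has a $k$-convex solution in $C^\infty(\overline\Omega)$.
- **Interior estimate** [7, Theorem 4.1]. This solution satisfies $u^4|D^2u|\le C$, where $C$ depends only on $n$, $k$ and $\|u\|_{C^1(\overline\Omega)}$.

**Lemma 2.1.** *For every $\Omega\in\mathcal K$, problem (1.1) has a unique viscosity solution $u_\Omega\in C(\overline\Omega)$, which we extend by zero to $\mathbb R^n$. Moreover:*

1. *if $\Omega'\subset\Omega$, then $u_\Omega\le u_{\Omega'}\le0$;*
2. *if $\Omega_j\to\Omega$, then $u_{\Omega_j}\to u_\Omega$ uniformly;*
3. *if $u_\Omega\ge-M\,d_{\partial\Omega}$ near $\partial\Omega$, then $u_\Omega$ is $M$-Lipschitz.*

*Proof.* For any solution $u$ and any vector $e$, comparison in $\Omega\cap(\Omega-e)$ gives
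$$
\sup_{\mathbb R^n}|u(\cdot+e)-u|\le\sup\{|u(x)|:d_{\partial\Omega}(x)\le|e|\}. \tag{2.4}
$$
This proves (3).

If $\Omega$ is smooth and uniformly convex, the solution for $k=n$ is a subsolution for every $k$, by Maclaurin's inequality. Aleksandrov's maximum principle then gives $|u|\le C\,d_{\partial\Omega}^{1/n}$, with $C$ depending only on $n$ and the diameter. By (2.4), these solutions are uniformly Hölder continuous. Existence for general $\Omega$, with the same bound, follows by approximation. Uniqueness and (1) follow from comparison, and (2) follows from compactness and uniqueness. ∎

Let $M(\Omega)\in(0,\infty]$ be the Lipschitz constant of $u_\Omega$. Let $J(\Omega)$ be the total mass of the nonnegative measure $\Delta u_\Omega$ in the open set $\Omega$. By Lemma 2.1(2), both $M$ and $J$ are lower semicontinuous on $\mathcal K$.

The next lemma uses a standard blow-up argument, as in [10].

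**Lemma 2.2.** *Let $M(\Omega)<\infty$, $u=u_\Omega$, and let $\mu$ be the measure $\Delta u$ in $\Omega$. There is a function $g_\Omega$ on $\partial\Omega$, with $0\le g_\Omega\le M(\Omega)$, such that*
$$
\int_\Omega\langle\nabla u,\nabla\varphi\rangle\,dx+\int_\Omega\varphi\,d\mu=\int_{\partial\Omega}\varphi\,g_\Omega\,d\mathcal H^{n-1}\qquad\text{for all }\varphi\in C^1(\mathbb R^n). \tag{2.5}
$$
*In particular, $J(\Omega)=\int_{\partial\Omega}g_\Omega\,d\mathcal H^{n-1}$. At almost every $x\in\partial\Omega$, $u$ is differentiable relative to $\overline\Omega$, with gradient $g_\Omega(x)\nu(x)$.*

*Proof.* Write $d=d_{\partial\Omega}$ and test $\mu$ with $\varphi\min\{(d/t-1)^+,1\}$. The measures $-t^{-1}\langle\nabla u,\nabla d\rangle\,dx$ on $\Omega\cap\{t<d<2t\}$ are bounded in absolute value by $M(\Omega)\,t^{-1}dx$ on the same set. As $t\to0$, the latter measures converge weakly to $M(\Omega)$ times the surface measure. Hence $\mu$ is finite, and (2.5) holds with $|g_\Omega|\le M(\Omega)$.

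Almost every $x\in\partial\Omega$ has a tangent plane, is a Lebesgue point of $g_\Omega$, and satisfies $\mu(B_r(x))=o(r^{n-1})$. At such a point, let $v$ be any subsequential limit of $u(x+r\,\cdot)/r$ as $r\to0$. By (2.5), the function $v(\xi)-g_\Omega(x)\min\{\langle\xi,\nu(x)\rangle,0\}$ is harmonic in $\mathbb R^n$. It vanishes on a half-space, hence everywhere. This proves differentiability, and $g_\Omega\ge0$ because $u\le0$. ∎

## 3. Overdetermined problems for Hessian operators

In this section $2\le k\le n$ and $R>0$ are fixed. Let $\mathcal S_R$ be the set of smooth uniformly convex domains with $M(\Omega)<R$.

### 3.1. Barriers and approximation

The first two lemmas carry bounds on the slope of $u_\Omega$ from a given depth up to the boundary.

**Lemma 3.1.** *Let $\Omega\in\mathcal K$ be contained in a ball $B$ of radius $\rho$, and write $d=d_{\partial B}$. Let $p>0$, $\beta=N(2\rho/p)^{k-1}$, $0<t_0<\rho$ and $\beta t_0\le p/2$. If $u_\Omega\ge-pt_0$ on $\Omega\cap\{d=t_0\}$, then*
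$$
u_\Omega\ge-(p+\beta t_0)\,d\quad\text{in }\Omega\cap\{d\le t_0\}.
$$

*Proof.* Let $\psi=-(p+\beta t_0)d+\beta d^2$. In $\{0<d<t_0\}$, its Hessian has one eigenvalue equal to $2\beta$, and the others are at least $p/(2\rho)$. So $\psi$ is a subsolution. It is nonpositive there and equals $-pt_0$ on $\{d=t_0\}$. Comparison gives $u_\Omega\ge\psi$. ∎

**Lemma 3.2.** *Write $x=(y,x_n)$. Let $\gamma\in C^2(\overline{B_\varrho(y_0)})$ satisfy $|\Delta\gamma|\le\lambda$, and put $s=\gamma(y)-x_n$. Suppose that*
$$Q=\{|y-y_0|<\varrho,\ 0<s<s_0\}\subset\Omega,\qquad \lambda s_0\le1,$$
*and that $u_\Omega\le-ps_0$ on $\overline Q\cap\{s=s_0\}$ for some $p\ge0$. Then*
$$
u_\Omega\le-p\Big(1-\lambda s_0-\frac{2ns_0^2}{\varrho^2}\Big)s\quad\text{on }Q\cap\{y=y_0\}.
$$

*Proof.* The function
$$
-ps+\frac{ps_0}{\varrho^2}|y-y_0|^2+p\Big(\lambda+\frac{2ns_0}{\varrho^2}\Big)s(s_0-s)
$$
is superharmonic in $Q$, because $\Delta[s(s_0-s)]\le\lambda s_0-2\le-1$. It dominates the subharmonic function $u_\Omega\le 0$ on $\partial Q$, and hence in $Q$. ∎

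The behaviour near a flat boundary is described by
$$
\Phi(t)=\int_t^1\xi^{\frac2k-2}\,d\xi,\qquad 0<t\le1 .
$$
This function is decreasing, and it is unbounded precisely because $k\ge2$. We have
$$
t^{\frac2k-1}\le1+\Phi(t),\qquad \lim_{t\to0}t\,\Phi(t)=0,\qquad \lim_{t\to0}\frac{\Phi(\lambda t)}{\Phi(t)}=\lambda^{\frac2k-1}\quad(\lambda>0). \tag{3.1}
$$

**Lemma 3.3.** *Let $\phi=\phi(y)$ be smooth and positive. On $\{0<s<\phi(y)\}$ set $\Psi(y,s)=s\,\Phi(s/\phi(y))$. Let $t=s/\phi$, $v=(-t\nabla\phi,1)$, and let $B=-D^2\phi$, regarded as an $n\times n$ matrix with last row and column zero. Then*
$$
-D^2\Psi=\frac{2\,t^{\frac2k-2}}{k\phi}\,v\otimes v+t^{\frac2k}B,\qquad S_k(-D^2\Psi)=\frac{2}{k\phi}S_k^{ij}(B)v_iv_j+t^2S_k(B). \tag{3.2}
$$

*Proof.* We have $\Psi=\phi F(s/\phi)$ with $F(t)=t\Phi(t)$, so
$$D^2\Psi=\phi^{-1}F''\,v\otimes v-(F-tF')B.$$
Since $F-tF'=t^{2/k}$ and $F''=-\frac2kt^{2/k-2}$, the first formula follows. The second follows from (2.1). ∎

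We also need an approximation that preserves the gradient bound.

**Lemma 3.4.** *Let $\Omega$ be $\rho$-convex, with $M(\Omega)<R$. Then $\Omega$ is the limit of domains $\Omega_j\in\mathcal S_R$ such that the area of the set of points of $\partial\Omega_j$ that are not $\rho$-spherical tends to zero.*

*Proof.* We first show that, if $D_j\to D$ and each $D_j$ is $\rho$-convex, then
$$
\limsup_j M(D_j)\le M(D). \tag{3.3}
$$
Assume that $M(D)<\infty$. Let $p=M(D)+\varepsilon$, and fix $t_0$ as in Lemma 3.1 with $\beta t_0\le\varepsilon$. By uniform convergence, for large $j$ we have $u_{D_j}\ge-pt_0$ wherever $d_{\partial D_j}\le t_0$. Given $x\in D_j$ with $d_{\partial D_j}(x)\le t_0$, apply Lemma 3.1 to a supporting ball at a boundary point nearest to $x$. This gives $u_{D_j}(x)\ge-(p+\varepsilon)d_{\partial D_j}(x)$, and (3.3) follows from Lemma 2.1(3).

Now $\Omega$ is a limit of finite intersections of balls of radius $\rho$. By (3.3), we may assume that $\Omega=\bigcap_iB_\rho(c_i)$ is such an intersection. Then $\Omega=\{f<0\}$, where
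$$
f=\max_i\big(|x-c_i|^2-\rho^2\big)=|x|^2+\ell
$$
and $\ell$ is convex and piecewise affine. Let $\omega_\sigma$ be a standard mollifier, and set $f_\sigma=|x|^2+\ell*\omega_\sigma\ge f$. Then $D^2f_\sigma\ge2I$, and $|\nabla f_\sigma|\le2\rho$ on $\overline\Omega$. Hence the domains $\{f_\sigma<0\}\subset\Omega$ are smooth, uniformly convex and $\rho$-convex. They converge to $\Omega$, so by (3.3) they belong to $\mathcal S_R$ for small $\sigma$.

Finally, almost every point of $\partial\Omega$ lies on exactly one of the spheres. Near any compact set of such points, $f_\sigma=f$ for small $\sigma$. Since the perimeters converge, the claim on spherical points follows. ∎

### 3.2. Raising the normal derivative by flattening caps

The essential point of the next statement is that $c$ depends neither on $\Omega$ nor on $\rho$.

**Proposition 3.5.** *For every $\eta\in(0,R)$ there is $c=c(n,k,R,\eta)>0$ with the following property. Let $\Omega\in\mathcal S_R$ and $\rho>0$. Let $U\subset\partial\Omega$ be a compact set of $\rho$-spherical points on which $|\nabla u_\Omega|<R-\eta$. Then there are $\Omega_j\in\mathcal S_R$ with*
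$$
\Omega_j\to\Omega,\qquad \liminf_jJ(\Omega_j)\ge J(\Omega)+c\,\mathcal H^{n-1}(U).
$$

*Proof.* Put $K=4R/\eta$, and fix $\theta=\theta(n,k,R,\eta)>0$ such that
$$
4N(K+1)\theta\le\frac\eta4,\qquad 3KN\Big(\frac4R\Big)^{k-1}(2\theta)^k\le\frac\eta8 . \tag{3.4}
$$
For $r>0$, define $\tau=\tau(r)$ by
$$
r^{2/k}\,\Phi(\tau)=\theta. \tag{3.5}
$$
Then $\tau\to0$ as $r\to0$. Below, $r$ is small depending on all the data, and $o(1)$ denotes quantities tending to zero uniformly as $r\to0$. We write $u=u_\Omega$.

**Step 1 (The cut domain).** Let $x_1,\dots,x_m$ be a maximal $4r$-separated subset of $U$. Then
$$
m\,r^{n-1}\ge c(n)\,\mathcal H^{n-1}(U),\qquad m=O(r^{1-n}). \tag{3.6}
$$
Near $x_i$ we use coordinates $x=(y,x_n)$ with $x_i=0$ and $\nu(x_i)=e_n$. The domain $\Omega$ is contained in $B_\rho(-\rho e_n)$, and coincides with it in a neighbourhood of $0$ of size independent of $i$ and $r$. In particular,
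$$
|x|^2\le2\rho|x_n|\quad\text{in }\Omega. \tag{3.7}
$$
Let $h=\rho-\sqrt{\rho^2-r^2}\le r^2/\rho$. Let $B_i$ be the ball of radius $1/\tau$ whose upper boundary is the graph of
$$
\gamma(y)=-h+\sqrt{\tau^{-2}-|y|^2}-\sqrt{\tau^{-2}-r^2}.
$$
This graph meets $\partial\Omega$ along the *rim* $\{|y|=r,\ x_n=-h\}$, and
$$
0\le\gamma(y)+h\le\tau r^2\quad\text{for }|y|\le r. \tag{3.8}
$$
Moreover, $\Omega\setminus B_i\subset\Omega\cap\{x_n\ge-h\}\subset B_{2r}(x_i)$, so these sets are pairwise disjoint. Define
$$
\Omega'=\Omega\cap\bigcap_{i=1}^mB_i,\qquad u'=u_{\Omega'} .
$$
Then $\Omega'$ contains the points of $\Omega$ with $d_{\partial\Omega}>h$. On $\partial\Omega'$ we have $-Rh\le u\le0$, so by comparison
$$
u\le u'\le u+Rh\quad\text{in }\Omega'. \tag{3.9}
$$

**Step 2 (The gradient stays below $R$).** Fix $i$ and set
$$
s=\gamma(0)-x_n,\qquad s_0=\frac{Kr^2}\rho,\qquad r_1^2=2(K+1)r^2,\qquad G=\Omega'\cap\{s<s_0\}.
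$$
In $\Omega'$ we have $s>0$ and $|x_n|\le s+h$. By (3.7), $|y|\le r_1$ in $G$.

Since $|\nabla u|<R-\eta$ near $U$, we have $u\ge-(R-\eta)|x_n|$ in $\overline G$. Hence, on $\Omega'\cap\{s=s_0\}$,
$$
u'\ge u\ge-(R-\eta)\Big(1+\frac1K\Big)s_0\ge-\Big(R-\frac{3\eta}4\Big)s_0 .
$$
Apply Lemma 3.3 with $\phi=s_0(2-|y|^2/r_1^2)$, which takes values in $[s_0,2s_0]$ on $G$. Then $-D^2\Psi\ge0$ and
$$
S_k(-D^2\Psi)\ge\frac1{ks_0}\Big(\frac{2s_0}{r_1^2}\Big)^{k-1}\ge s_0^{k-2}r_1^{2-2k}.
$$
Thus $-(R-3\eta/4)s-\alpha\Psi$ is a subsolution in $G$, where
$$
\alpha=\big(Nr_1^{2k-2}s_0^{2-k}\big)^{1/k}=N^{\frac1k}(2K+2)^{1-\frac1k}\Big(\frac K\rho\Big)^{\frac2k-1}r^{\frac2k}.
$$
Since $\Psi\ge0$, this subsolution lies below $u'$ on $\partial G$, and hence in $G$.

For $s\ge\tau r^2$ we have $s/\phi\ge\rho\tau/(2K)$. By (3.1) and (3.5),
$$
\lim_{r\to0}\ \alpha\,\Phi\Big(\frac{\rho\tau}{2K}\Big)=N^{\frac1k}(2K+2)^{1-\frac1k}\,2^{1-\frac2k}\,\theta<4N(K+1)\theta .
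$$
Note that $\rho$ has cancelled. By (3.4), we conclude that
$$
u'\ge-\Big(R-\frac\eta2\Big)s\quad\text{in }\Omega'\cap\{\tau r^2\le s\le s_0\}. \tag{3.10}
$$

To reach the boundary, let $d_i=d_{\partial B_i}$ and $t_0=3K\tau r^2$. In $\Omega'$ we have
$$d_i\le s\le d_i+\tau|y|^2,\qquad |y|^2\le2\rho s+2r^2.$$
On $\Omega'\cap\{d_i=t_0\}$ these inequalities give first $s=O(\tau r^2)$, then $|y|^2\le3r^2$, and finally $t_0\le s\le(1+1/K)t_0$. By (3.10), $u'\ge-(R-\eta/4)t_0$ on this set.

We now use Lemma 3.1 with the ball $B_i$ and $p=R-\eta/4\ge R/2$. By (3.1) and (3.5), $r^2\tau^{2-k}\le(\theta+r^{2/k})^k\le(2\theta)^k$. So (3.4) gives
$$
\beta t_0\le3KN\Big(\frac4R\Big)^{k-1}r^2\tau^{2-k}\le\frac\eta8 .
$$
Therefore $u'\ge-(R-\eta/8)d_i$ in $\Omega'\cap\{d_i\le t_0\}$.

We also have $u'\ge u\ge-M(\Omega)\,d_{\partial\Omega}$, and $d_{\partial\Omega'}=\min\{d_{\partial\Omega},d_1,\dots,d_m\}$ in $\Omega'$. Lemma 2.1(3) yields
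$$
M(\Omega')\le\max\Big\{M(\Omega),\,R-\frac\eta8\Big\}<R. \tag{3.11}
$$

**Step 3 (Almost nothing is lost).** By (3.6), the points of $\partial\Omega'$ within distance $r^{5/4}$ of a rim have total area $O(r^{1/4})$. Let $x$ be any other point of $\partial\Omega'$, and use coordinates in which $e_n$ is the outer normal of $\Omega'$ at $x$.

Near $x$, the boundary $\partial\Omega'$ is a smooth graph over a ball of radius $\varrho=r^{5/4}/2$, with second derivatives bounded independently of $r$. In the cylinder of depth $r^{3/2}$ below this graph, $\partial_nu=|\nabla u(x)|+o(1)$. Since $h=o(r^{3/2})$, (3.9) gives $u'\le-(|\nabla u(x)|-o(1))\,r^{3/2}$ on the bottom of the cylinder. Lemmas 3.2 and 2.2 then give
$$
g_{\Omega'}(x)\ge|\nabla u(x)|-o(1) \tag{3.12}
$$
for almost every such $x$.

**Step 4 (A definite gain in the middle of each cap).** Return to the coordinates at $x_i$, and now put $s=-h-x_n$. The cylinder $\{|y|<r,\ 0<s<r^{3/2}\}$ is contained in $\Omega'$. Argue as in Step 3, using Lemma 3.2 with the flat graph $x_n=-h$ and $\varrho=r/2$. We obtain
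$$
u'\le-ps\quad\text{for }|y|\le\frac r2,\ 0\le s\le r^{3/2},\qquad\text{where } p=|\nabla u(x_i)|-o(1). \tag{3.13}
$$
Apply Lemma 3.3 on $G'=\{|y|<r/2,\ 0<s<\phi(y)\}$, this time with
$$
\phi=r^2w^2,\qquad w=1-\frac{4|y|^2}{r^2}.
$$
Here $|\nabla\phi|\le8r$ and $-D^2\phi=16wI-128\,r^{-2}y\otimes y$. The eigenvalues of $B$ lie in $[-32,16]$, and $\operatorname{tr}B=16(n-1)w-32(1-w)$. There are two cases.

- If $w\ge1/(2n)$, then (3.2) gives $S_k(-D^2\Psi)\le C(n)\,r^{-2}$.
- If $w<1/(2n)$, then $\operatorname{tr}(B|_{v^\perp})\le-16+32|\nabla\phi|^2<0$. By (3.2) and (2.2), $-D^2\Psi\notin\Gamma_k$.

So there is $c_1=c_1(n,k)>0$ such that $-ps-c_1r^{2/k}\Psi$ is a supersolution in $G'$. The function $\Psi$ extends continuously by zero to $\partial G'$. By (3.13) and comparison,
$$
u'\le-s\big(p+c_1r^{2/k}\,\Phi(s/\phi)\big)\quad\text{in }G'. \tag{3.14}
$$

Fix $L=L(n,k,R,\eta)\ge2$ with $c_1(2L)^{2/k}\theta\ge12R$. Consider the points with $|y|\le r/4$ and $\gamma(y)-x_n=L\tau r^2$. At these points $\phi\ge r^2/2$, and $(L-1)\tau r^2\le s\le L\tau r^2$ by (3.8). Thus (3.14), (3.1) and (3.5) give
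$$
\frac{-u'}{L\tau r^2}\ge\Big(1-\frac1L\Big)\Big(p+c_1(2L)^{\frac2k-1}\theta-o(1)\Big)\ge|\nabla u(x_i)|+\frac{2R}L-o(1).
$$
Apply Lemma 3.2 once more, with the graph $\gamma$, depth $L\tau r^2$ and $\varrho=r/8$. It gives
$$
g_{\Omega'}\ge|\nabla u|+\frac RL\quad\text{a.e. on }\{x_n=\gamma(y),\ |y|\le r/8\}. \tag{3.15}
$$

**Step 5 (Conclusion).** As $r\to0$ we have $\Omega'\to\Omega$, so $\int_{\partial\Omega'}|\nabla u|\,d\mathcal H^{n-1}\to J(\Omega)$. By (3.6), (3.12) and (3.15),
$$
\liminf_{r\to0}J(\Omega')\ge J(\Omega)+c(n)\frac RL\,\mathcal H^{n-1}(U).
$$
Each $\Omega'$ is $(1/\tau)$-convex and satisfies (3.11). By Lemma 3.4, it is a limit of elements of $\mathcal S_R$. Since $J$ is lower semicontinuous, a diagonal sequence has the required properties. ∎

### 3.3. Proof of Theorems 1.1 and 1.2

Let $\mathcal X_R$ be the closure of $\mathcal S_R$ in $\mathcal K$. On $\mathcal X_R$ we have $M\le R$. By Lemma 2.2, the deficit
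$$
\mathcal D(\Omega)=R\,P(\Omega)-J(\Omega)=\int_{\partial\Omega}(R-g_\Omega)\,d\mathcal H^{n-1}
$$
is nonnegative there, and it is upper semicontinuous. The domain $\Omega_0$ belongs to $\mathcal X_R$, because $M(\lambda\Omega_0)=\lambda M(\Omega_0)<R$ for $0<\lambda<1$.

**Proposition 3.6.** *For every $\varepsilon>0$, the set $\{\Omega\in\mathcal S_R:\mathcal D(\Omega)<\varepsilon\}$ is dense in $\mathcal X_R$.*

*Proof.* Let $\mathcal O\subset\mathcal K$ be an open set that meets $\mathcal X_R$ and on which $P\le P_0$. Suppose that
$$
D_0:=\inf_{\mathcal O\cap\mathcal S_R}\mathcal D>0.
$$
Set $\eta=D_0/(2P_0)\le R/2$, and let $c$ be the constant of Proposition 3.5. Every $\Omega\in\mathcal O\cap\mathcal S_R$ satisfies
$$
\mathcal H^{n-1}\big(\{x\in\partial\Omega:|\nabla u_\Omega(x)|<R-\eta\}\big)\ge\frac{D_0-\eta P_0}{R}=\frac{D_0}{2R}.
$$
Choose such an $\Omega$ with $\mathcal D(\Omega)<D_0+cD_0/(4R)$. By Lemma 3.4 and upper semicontinuity, we may also assume that, for some $\rho$, the points of $\partial\Omega$ that are not $\rho$-spherical have area less than $D_0/(8R)$.

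Proposition 3.5 then applies with a compact set $U$ of area at least $D_0/(4R)$. It produces elements of $\mathcal O\cap\mathcal S_R$ with $\mathcal D<D_0$, which is a contradiction. ∎

*Proof of Theorem 1.2.* By Proposition 3.6, there are $\Omega_j\in\mathcal S_R$ with $\Omega_j\to\Omega_0$ and $\mathcal D(\Omega_j)\to0$. For $1\le p<\infty$,
$$
\int_{\partial\Omega_j}(R-|\nabla u_j|)^p\,d\mathcal H^{n-1}\le R^{p-1}\mathcal D(\Omega_j)\to0 . \qquad ∎
$$

*Proof of Theorem 1.1.* The sets $\{\mathcal D<1/j\}$ are open and dense in $\mathcal X_R$. The strictly convex $C^1$ domains in $\mathcal X_R$ form a $G_\delta$ set, which is dense because it contains $\mathcal S_R$. By Baire's theorem, there are strictly convex $C^1$ domains $\Omega\in\mathcal X_R$ with $\mathcal D(\Omega)=0$ arbitrarily close to $\Omega_0$.

Such an $\Omega$ is a limit of domains in $\mathcal S_R$, whose solutions are bounded in $C^1$. The interior estimate recalled in Section 2.3 bounds their Hessians locally uniformly in $\Omega$. The Evans–Krylov and Schauder estimates then give $u_\Omega\in C^\infty(\Omega)$. Finally, $\mathcal D(\Omega)=0$ means that $g_\Omega=R$ almost everywhere, so (2) and (3) follow from Lemma 2.2. ∎

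**Remark 3.7.** For $k=1$ we have $J(\Omega)=n|\Omega|$, so $\mathcal D$ is continuous. A sequence as in Theorem 1.2 would then force $|\nabla u_{\Omega_0}|=R$ on $\partial\Omega_0$, and $\Omega_0$ would be a ball.

**Remark 3.8.** The integral identities of [2, 12] involve the measure $H_{k-1}\,d\mathcal H^{n-1}$ rather than the area. For $\Omega\in\mathcal S_R$, the divergence structure of $S_k$ gives
$$
\int_{\partial\Omega}\big(R^k-|\nabla u_\Omega|^k\big)H_{k-1}\,d\mathcal H^{n-1}=R^k\int_{\partial\Omega}H_{k-1}\,d\mathcal H^{n-1}-n|\Omega| .
$$
The right-hand side is a combination of quermassintegrals, so it is continuous on $\mathcal K$. Along the sequence of Theorem 1.2, this weighted deviation therefore has a positive limit, unless $\Omega_0$ is a ball of radius $R$. A definite part of the curvature measure concentrates on the sets of vanishing area where $|\nabla u_j|$ stays away from $R$.

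## 4. Higher order Soap Bubble-type theorems without $k$-convexity

In this section $3\le k\le n-1$. We write $x=(y,z)\in\mathbb R^3\times\mathbb R^{n-3}$ and $\pi(x)=y$.

### 4.1. An algebraic inequality

**Lemma 4.1.** *Let $e_1,e_2,e_3$ be an orthonormal basis of $\mathbb R^3\times\{0\}$, and let $\nu=(\nu_1,\nu_2,\nu_3,\nu_z)$ be a unit vector. Let $\kappa>0$, $\kappa I\le Q\le L\kappa I$ and $a,b\ge0$. Set*
$$
A=\big(Q+b\,e_1\otimes e_1-a\,e_2\otimes e_2-a\,e_3\otimes e_3\big)\big|_{\nu^\perp}.
$$
*Then, with $C=C(n,L)$,*
$$
S_k(A)\ge\kappa^{k-3}a\Big[a\big(\kappa\nu_1^2+(\kappa+b)|\nu_z|^2\big)-C\kappa\big(\kappa+b(1-\nu_1^2)\big)\Big]. \tag{4.1}
$$
*If moreover $1-\nu_1^2\le L|\nu_z|^2$, then, with a larger $C=C(n,L)$,*
$$
S_k(A)\ge\kappa^{k-3}a\big(\kappa+b|\nu_z|^2\big)\Big(\frac aC-C\kappa\Big)\ge-C^3\kappa^{k-1}(\kappa+b). \tag{4.2}
$$

*Proof.* For $I\subset\{1,2,3\}$, the projections of the vectors $e_i$, $i\in I$, onto $\nu^\perp$ have Gram determinant $1-\sum_{i\in I}\nu_i^2$. Let $V_I$ be the orthogonal complement of $\nu$ and these $e_i$, and put
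$$
c_I=\Big(1-\sum_{i\in I}\nu_i^2\Big)S_{k-|I|}(Q|_{V_I})\ge0 .
$$
Applying (2.1) three times gives
$$
S_k(A)=c_\emptyset+b\,c_1-a(c_2+c_3)-ab(c_{12}+c_{13})+a^2c_{23}+a^2b\,c_{123}.
$$
Since $0\le k-|I|\le\dim V_I$, we have $\kappa^{k-|I|}\le S_{k-|I|}(Q|_{V_I})\le C\kappa^{k-|I|}$. This proves (4.1).

The extra assumption implies $\nu_1^2+|\nu_z|^2\ge1/L$, which gives the first inequality in (4.2). The second follows by minimizing in $a$. ∎

### 4.2. Proof of Theorem 1.3

Fix $p<\infty$ and $\varepsilon>0$. By approximation, we may assume that $\Omega_0$ is a polytope. By a diagonal argument, it suffices to find a smooth domain $\Omega\subset\Omega_0$ with connected boundary, whose volume and perimeter are within $\varepsilon$ of those of $\Omega_0$, and such that
$$
\int_{\partial\Omega}\big[(\Lambda-H_k)^+\big]^p\,d\mathcal H^{n-1}\le3(\Lambda+1)^p\varepsilon. \tag{4.3}
$$
The construction uses small parameters $\vartheta$, $\kappa$, $r$, $\sigma$, chosen in this order.

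**Step 1 (A convex body with almost flat faces).** Write $\Omega_0=\{\ell<0\}$, where $\ell=\max_F(\langle x,\nu_F\rangle-c_F)$ and the $\nu_F$ are the unit normals of the facets. After a rotation, the $z$-component of every $\nu_F$ has length at least $2c_0>0$. The relative interiors of the facets then project into the open set $\pi(\Omega_0)$.

We can therefore choose $\chi\in C_c^\infty(\mathbb R^n;[0,1])$ and an open set $Y\Subset\pi(\Omega_0)$ such that:

- $\ell$ is locally affine near $\operatorname{supp}\chi$;
- $\pi(\operatorname{supp}\chi)\subset Y$;
- $\mathcal H^{n-1}\big(\partial\Omega_0\cap\overline{\{\chi<1\}}\big)<\varepsilon$.

Let $G=\ell*\omega_\kappa+\kappa|x|^2\ge\ell$. Then $D^2G\ge2\kappa I$, and $\{G<0\}\to\Omega_0$ as $\kappa\to0$. For small $\kappa$ we have $Y\Subset\pi(\{G<0\})$, and on $\operatorname{supp}\chi$ we have $D^2G=2\kappa I$ and $\nabla G=\nu_F+O(\kappa)$ for some $F$.

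**Step 2 (Dimples and tunnels).** Let $\psi(t)=\int_t^1e^{-1/(1-\xi)}\,d\xi$ for $0\le t<1$, and $\psi(t)=0$ for $t\ge1$. This function is smooth, convex and nonincreasing on $[0,\infty)$, and
$$
\psi''=|\psi'|\log^2|\psi'|\quad\text{on }[0,1). \tag{4.4}
$$
By Vitali's theorem, there are finitely many disjoint closed balls $\overline{B_{r_i}(y_i)}\subset Y$, with $r_i\le r$, such that the set $E=Y\setminus\bigcup_iB_{(1-\vartheta)r_i}(y_i)$ has $|E|\le4\vartheta|Y|$. Define
$$
g(y)=\kappa^{2-k}\sum_ir_i^2\,\psi\Big(\frac{|y-y_i|}{r_i}\Big),\qquad G_1=G+\chi g .
$$
For fixed $\kappa$ we have $\|g\|_{C^{0,1}}=O(r)$. So, as $r\to0$, the set $\{G_1=0\}$ is a Lipschitz radial graph converging to $\{G=0\}$ in $W^{1,\infty}$. For small $\kappa$ and then small $r$, the following hold.

- **(a)** The volume and perimeter of $\{G_1<0\}$ are within $\varepsilon/2$ of those of $\Omega_0$, and $\mathcal H^{n-1}(\{G_1=0,\ \chi<1\})<\varepsilon$.
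- **(b)** The matrix $Q=D^2G+\nabla\chi\otimes\nabla g+\nabla g\otimes\nabla\chi+gD^2\chi$ satisfies $Q\ge\kappa I$. In particular, $G_1$ is strictly convex in $z$.
- **(c)** On $\operatorname{supp}\chi$ we have $Q\le3\kappa I$, $|\nabla_zG_1|\ge c_0$ and $|\nabla G_1|\le2$.
- **(d)** There is $m_0>0$ such that $\min_zG_1(y,z)\le-2m_0$ for all $y\in Y$.

The function $G_1$ is singular along the planes $\{y=y_i\}$, which we now drill out. Fix $T$ with $T\psi(0)>\max(-G)$. For $\sigma<\min_i r_i$, set
$$
q(y)=T\sum_i\psi\Big(\frac{|y-y_i|}\sigma\Big),\qquad f=G_1+q,\qquad\Omega=\{f<0\}\subset\Omega_0 .
$$
The function $f$ is positive on those planes and smooth elsewhere. If $0<|y-y_i|<r_i$, take $e_1=(y-y_i)/|y-y_i|$ and complete it to an orthonormal basis of $\mathbb R^3$. Since $g$ and $q$ are radial there, with convex nonincreasing profiles,
$$
D^2f=Q+b\,e_1\otimes e_1-a\,(e_2\otimes e_2+e_3\otimes e_3),\qquad a,b\ge0. \tag{4.5}
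$$
We will see in Steps 3 and 4 that $\nabla f\ne0$ on $\{f=0\}$, so $\Omega$ is smooth. Its slices $\{y=\text{const}\}$ are convex. By the coarea formula, for every Borel set $Z\subset\mathbb R^3$,
$$
\int_{\partial\Omega\cap\pi^{-1}(Z)}|\nu_z|\,d\mathcal H^{n-1}\le C(\Omega_0)\,|Z| . \tag{4.6}
$$

**Step 3 (Outside the tunnels).** Let $f(x)=0$ and $|y-y_i|\ge\sigma$ for all $i$. Constants in this step do not depend on $\kappa$, $r$ or $\sigma$.

If $x\notin\operatorname{supp}\chi$, or if $y$ lies in none of the balls $B_{r_i}(y_i)$, then $f$ agrees with $G$ to second order at $x$. Hence $\nabla f\neq0$ and $H_k>0$.

Otherwise (c) holds at $x$, so (4.2) applies. With $t=|y-y_i|/r_i$,
$$
a=\chi\,\kappa^{2-k}\frac{|\psi'(t)|}t,\qquad b=\chi\,\kappa^{2-k}\psi''(t).
$$
By (2.3) and (4.2), $H_k\ge-C\kappa\ge-1$. If in addition $\chi(x)=1$ and $t\le1-\vartheta$, then $a,b\ge e^{-1/\vartheta}\kappa^{2-k}$. For small $\kappa$, this gives
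$$
H_k\ge c(\vartheta)\,\kappa^{3-2k}\ge\Lambda .
$$
So $H_k<\Lambda$ can occur only where $\chi<1$, or where $\chi=1$ and $y\in E$. The first set has area less than $\varepsilon$ by (a). By (c) and (4.6), the second has area at most $C(\Omega_0)\vartheta$, and we choose $\vartheta$ so that this is less than $\varepsilon$. Hence this part of $\partial\Omega$ contributes at most $2(\Lambda+1)^p\varepsilon$ to (4.3).

**Step 4 (Inside the tunnels).** Let $\Sigma_i=\{f=0,\ |y-y_i|<\sigma\}$, and now put $t=|y-y_i|/\sigma$. Constants in this step may depend on everything except $\sigma$. On $\Sigma_i$,
$$
\nabla f=-\frac{T|\psi'(t)|}\sigma\,e_1+O(1),\qquad a\ge\frac{T|\psi'(t)|}{\sigma^2},\qquad b\le C+\frac{T\psi''(t)}{\sigma^2}.
$$

Suppose first that $q(y)\le m_0$. Then $G_1(x)\ge-m_0$, so (b) and (d) give $|\nabla_zf|\ge c$. Consequently,
$$1-\nu_1^2\le C|\nu_z|^2\qquad\text{and}\qquad \nu_1\le C|\nu_z|.$$
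By (4.2), $H_k\ge0$ unless $a\le C$. In the latter case $|\psi'(t)|\le C\sigma^2$, so (4.4) gives $b\le C\log^2\sigma$, and (4.2) gives $H_k\ge-C\log^2\sigma$.

Suppose next that $q(y)>m_0$. Then $|\psi'(t)|\ge c$. For small $\sigma$ we get $\nabla f\neq0$ and
$$
\nu_1\le-\tfrac12,\qquad 1-\nu_1^2\le C\sigma^2,\qquad a\ge c\,\sigma^{-2},\qquad b\le C\sigma^{-2}.
$$
By (4.1), $H_k\ge0$.

In both cases, $\frac12\le C|\nu_z|-\nu_1$. Since $\operatorname{div}e_1\ge0$, the divergence theorem in $\Omega\cap\{|y-y_i|<\sigma\}$ gives
$$
-\int_{\Sigma_i}\nu_1\,d\mathcal H^{n-1}\le\mathcal H^{n-1}\big(\Omega\cap\{|y-y_i|=\sigma\}\big)\le C\sigma^2.
$$
Together with (4.6), this shows that $\mathcal H^{n-1}(\Sigma_i)\le C\sigma^2$.

The tunnels therefore contribute at most $C\sigma^2|\log\sigma|^{2p}$ to the integral in (4.3), and (4.3) holds for small $\sigma$. Moreover, as $\sigma\to0$, the volume and perimeter of $\Omega$ tend to those of $\{G_1<0\}$, which are controlled by (a).

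**Step 5 (Connectedness).** The slices of $\Omega$ are convex, so $\Omega$ is connected if its projection
$$\pi(\Omega)=\{y:\min_zG_1(y,z)+q(y)<0\}$$
is connected. Outside the balls $B_\sigma(y_i)$, this set coincides with the convex set $\pi(\{G<0\})$. Along a ray from $y_i$ inside $B_\sigma(y_i)$, the function $\min_zG_1+q$ decreases while $q>m_0$, and is negative once $q\le m_0$. So every point of $\pi(\Omega)$ can be joined to the connected set $\pi(\{G<0\})\setminus\bigcup_iB_\sigma(y_i)$.

The complement of $\overline\Omega$ is connected too, because each of its points can be joined to infinity within its own slice. Hence $\partial\Omega$ is connected, and the proof is complete. ∎
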